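\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SE}{\mathcal{SE}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fer}{Fer}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

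\title{Presentations for Conformal Embeddings without Semisimplification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18M15, 18M20, 17B69, 17B37}

\begin{document}

\begin{abstract}
Edie-Michell and Snyder defined skein categories $\SE_N$ whose semisimplifications give the categories of modules for the conformal embeddings $\V(\mathfrak{sl}_N,N)\subset\V(\mathfrak{so}_{N^2-1},1)$. We prove that the semisimplification can be dropped, because their relations are already complete. We also show that at the corresponding root of unity the negligible ideal of their interpolation category is generated by one antisymmetrizer. Our method works in every Lie type. For any conformal embedding of a semisimple Lie algebra $\g$ in a simple one, the category of modules is obtained from $\C(\g,k)$ by adjoining one morphism, subject to a half-braiding relation and one quadratic relation. For embeddings into an irreducible multiplet of free fermions, which include level $h^\vee$ for every simple $\g$, we give a presentation by four relations whose form is independent of $\g$. None of these presentations requires a quotient by negligible morphisms.
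\end{abstract}
\maketitle

\section{Introduction}

A presentation of a tensor category is most useful when its relations are complete, since a functor out of the category can then be built by checking those relations alone. Skein theory often delivers less. One writes down generators and relations, and recovers the desired category only after also dividing by all negligible morphisms. This last step, semisimplification, imposes further relations without saying what they are.

We study this problem for the quantum subgroups arising from conformal embeddings. Let $\g$ be a semisimple Lie algebra, let $\V(\g,k)$ be its simple affine vertex operator algebra, with a positive integer level for each simple factor, and let $\C=\C(\g,k)$ be the category of $\V(\g,k)$-modules. A conformal embedding $\V(\g,k)\subset\V(\h,1)$ makes the larger algebra into a connected \'etale algebra $A\in\C$, whose modules form a fusion category $\C_A$ \cite{KO,HKL,DMNO}. Diagrammatic descriptions of $\C_A$ have been found one family at a time:
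\begin{itemize}
\item for $\mathfrak{sl}_2$, see Bigelow \cite{Big};
\item for $\mathfrak{sl}_N$ at levels $N\pm2$, by Liu \cite{Liu} (see also \cite{EMK});
\item for $\mathfrak{sl}_N$ at level $N$, by Edie-Michell and Snyder \cite{EMS}, with the simple objects then determined by Edie-Michell and Wenzl \cite{EMW};
\item for $G_2$ at levels $3$ and $4$, by Hill \cite{Hill};
\item for the adjoint embeddings of types $B$, $C$, $D$ and the level-rank duals in type $C$, by Bergquist \cite{Ber}, leaving out the modules which involve spinor representations.
\end{itemize}
The closest to this paper are \cite{EMS} and \cite{Ber}. In both, the equivalence with a category of $A$-modules is stated for the semisimplification of a skein category. Here we remove the semisimplification from the main theorem of \cite{EMS}, and we give complete presentations over $\C$ for all conformal embeddings.

The main idea is to present the algebra $A$ first. The free commutative algebra on an object of $\C$ with trivial twist is a vertex algebra, and similarly for superalgebras. If the generators have conformal weight $\frac12$ or $1$, then their operator products are controlled by the few summands of the tensor square with lowest weight at most $1$. Once we fix the product on these summands, the algebra is forced to be a Fock space or an integrable vacuum module, and so it has no further quotients.

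We turn to the precise statements. If morphisms are adjoined to a braided category with braiding $c$, we say that $f\colon Y\to Y'$ satisfies the half-braid relation when every object $U$ passes over it:
\[(\text{Half-Braid})\qquad c_{U,Y'}(1_U\ot f)=(f\ot 1_U)\,c_{U,Y}.\]

\begin{defn}\label{def:fermion}
Let $W$ be an object of a braided category, with morphisms $b\colon W\ot W\to\one$ and $d\colon\one\to W\ot W$ satisfying the zig-zag identities. An adjoined endomorphism $\pi$ of $W$ satisfies the \emph{fermion relations} if it satisfies (Half-Braid) and
\begin{gather*}
(\text{Dual})\quad b(\pi\ot1)=b(1\ot\pi),\qquad\qquad
(\text{Trace})\quad b(\pi\ot1)d=1,\\
(\mathbb{Z}_2)\quad \pi\ot\pi=(\pi\ot1)\,d\,b\,(\pi\ot1).
\end{gather*}
\end{defn}

These relations and their names come from \cite{EMS}, where $\pi$ is drawn as a red strand joining two trivalent vertices. They are unchanged if $b$ and $d$ are rescaled by reciprocal factors.

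Put $z=q-q^{-1}$ and $\delta=2\mathbf{i}/z$. Let $\HH$ be the HOMFLYPT skein category whose objects are words in $\{+,-\}$, whose crossing $t$ satisfies $t-t^{-1}=z$, and in which a curl equals $\mathbf{i}$ and a loop equals $\delta$. We write $p_{(n)}$ and $p_{1^n}$ for the symmetrizer and antisymmetrizer on $+^n$.

\begin{defn}[{\cite[Definitions 1.1--1.3]{EMS}}]\label{def:EMS}
The pivotal category $\E_q$ is obtained from $\HH$ by adjoining $P\in\End(+-)$. This morphism satisfies the fermion relations for the nested caps and cups on $+-+-$, it is killed by the cap on $+-$ (Tadpole), and its right partial trace is $\delta^{-1}1_+$.

For $N\geq2$ and $q=e^{2\pi\mathbf{i}/4N}$, the category $\SE_N$ is obtained from $\E_q$ by adjoining determinant vertices $\omega\colon+^N\to\one$ and $\omega^\dagger\colon\one\to+^N$. A strand crosses the determinant at the cost of a factor $q$ ($q$-Braid), and $\omega^\dagger\omega=p_{1^N}$ (Pair).
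\end{defn}

For the embedding $\V(\mathfrak{sl}_N,N)\subset\V(\mathfrak{so}_{N^2-1},1)$, Edie-Michell and Snyder construct a pivotal functor $\Phi\colon\SE_N\to\C_A$ and prove that $\Ab(\overline{\SE_N})\simeq\C_A$ \cite[Theorem 1.5]{EMS}. Here $\Ab$ is Cauchy completion and the bar is semisimplification. Our first theorem removes the bar.

\begin{thm}\label{thm:A}
Let $N\geq2$ and $q=e^{2\pi\mathbf{i}/4N}$.
\begin{enumerate}
\item[(a)] The functor $\Phi$ is fully faithful. Hence $\SE_N$ has no non-zero negligible morphisms, and there is a monoidal equivalence
\[\Ab(\SE_N)\simeq\C(\mathfrak{sl}_N,N)_A.\]
\item[(b)] The negligible ideal of $\E_q$ is the tensor ideal generated by $p_{1^{N+1}}$.
\end{enumerate}
\end{thm}

\begin{remark}
It is asserted in \cite[\S4.2]{EMS} that $\Phi$ is not faithful, because it kills $p_{(N+1)}$. We show in Corollary~\ref{cor:sym} that this idempotent is already zero in $\SE_N$.
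\end{remark}

The same relations work in other Lie types. Let $\p$ be a faithful irreducible orthogonal representation of $\g$, and let $\Fer(\p)$ be the vertex superalgebra of free fermions on $\p$. Its even part is $A=\V(\mathfrak{so}(\p),1)$. We call $(\g,\p)$ a \emph{fermionic pair} if the embedding $\V(\g,k)\subset A$ is conformal. This happens exactly when $\p$ is the isotropy representation of a symmetric space \cite{GNO}. Let $W\subset\Fer(\p)$ be the simple self-dual $\V(\g,k)$-module generated by $\p$.

\begin{thm}\label{thm:F}
Let $(\g,\p)$ be a fermionic pair. Let $\mathcal{F}$ be the monoidal category obtained from $\C(\g,k)$ by adjoining $\pi\in\End(W)$ subject to the fermion relations. Then $\Ab(\mathcal{F})\simeq\C(\g,k)_A$ as monoidal categories.
\end{thm}

This covers $\V(\g,h^\vee)\subset\V(\mathfrak{so}_{\dim\g},1)$ for every simple $\g$, including the exceptional algebras and the spinor modules in types $B$ and $D$. It also covers the families $\mathfrak{so}_N$ at level $N+2$ and $\mathfrak{sp}_{2N}$ at level $N-1$, and the sporadic embeddings of $\mathfrak{so}_9$, $F_4$, $\mathfrak{sp}_8$, $\mathfrak{sl}_8$ and $\mathfrak{so}_{16}$ at levels $2$, $3$, $7$, $10$ and $16$.

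Finally we consider an arbitrary conformal embedding.

\begin{defn}\label{def:Q}
Let $\V(\g,k)\subset A=\V(\h,1)$ be conformal, with $\g$ semisimple and $\h$ simple. Let $\m$ be the orthogonal complement of $\g$ in $\h$, and let $M\subset A$ be the $\V(\g,k)$-module it generates. Let $\beta\colon M\ot M\to\one$ and $\gamma\colon M\ot M\to M$ be the components of the product of $A$. Let $e\in\End(M\ot M)$ be the projection onto the simple summands of lowest conformal weight $0$ or $1$. We define $\mathcal{Q}$ to be the monoidal category obtained from $\C(\g,k)$ by adjoining $s\colon M\to\one$ subject to (Half-Braid) and
\[(\text{Bracket})\qquad (s\ot s)\,e=\beta+s\gamma.\]
\end{defn}

The morphisms $\beta$ and $\gamma$ are determined by their effect on lowest weight spaces \cite{FZ}, where they are the invariant form on $\m$ and the $\m$-component of the Lie bracket. So $\mathcal{Q}$ is determined by $\C$ and the finite-dimensional pair $\g\subset\h$.

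\begin{thm}\label{thm:Q}
For every conformal embedding as in Definition~\ref{def:Q}, there is a monoidal equivalence $\Ab(\mathcal{Q})\simeq\C(\g,k)_A$.
\end{thm}

For example, for $\V(\mathfrak{sl}_2,28)\subset\V(G_2,1)$ the module $M$ has spin $5$, and $e$ projects onto $\one\oplus M$. We get a generator with ten legs, as in Bigelow's skein theory for $E_8$ \cite{Big}.

Theorems~\ref{thm:F} and~\ref{thm:Q} are relative presentations: they take $\C(\g,k)$ as given and describe everything that must be added to it. Theorem~\ref{thm:A} is stronger in its setting, since it starts from the HOMFLYPT relations. This suggests the following.

\begin{question}
At the roots of unity corresponding to conformal embeddings, is the negligible ideal of Bergquist's Clifford BMW category also generated by a single idempotent?
\end{question}

The rest of the paper runs as follows. Section~\ref{sec:prelim} collects background on free modules, vertex algebra extensions and Hecke algebras. In Section~\ref{sec:con} we present the algebras $\V(\h,1)$ and $\Fer(\p)$ by generators and relations inside $\C$. In Section~\ref{sec:pres} we turn these into presentations of $\C_A$, proving Theorems~\ref{thm:F} and~\ref{thm:Q}. In Section~\ref{sec:sen} we show that in $\E_q$ the vanishing of an antisymmetrizer forces the vanishing of the symmetrizer, and we deduce Theorem~\ref{thm:A}.

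\section{Preliminaries}\label{sec:prelim}

All categories and functors are $\mathbb{C}$-linear, and we treat monoidal categories as strict. We write $U^n$ for a tensor power, and $c_i\in\End(U^n)$ for the braiding of the factors $i$ and $i+1$.

\subsection{Free modules}\label{sec:free}

Let $A$ be a connected \'etale algebra in $\C$ with product $\mu$. We write $\K_A$ for the category with the same objects as $\C$ and with
\[\Hom_{\K_A}(U,Y)=\Hom_{\C_A}(A\ot U,A\ot Y)=\Hom_\C(U,A\ot Y).\]
We use the following standard facts, for which see \cite{KO} and \cite[\S2.2]{EMS}. The category $\K_A$ is monoidal, there is a monoidal functor $\C\to\K_A$ which is the identity on objects, and $\Ab(\K_A)\simeq\C_A$. Every morphism of $\K_A$ satisfies (Half-Braid). Finally, if $f\colon U\to A$ and $f'\colon U'\to A$ are viewed as morphisms to $\one$ in $\K_A$, then their tensor product is $\mu(f\ot f')$.

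\subsection{The jellyfish algorithm}

The next lemma is a form of the jellyfish algorithm of \cite{Big,BMPS}.

\begin{lem}\label{lem:jelly}
Let $\mathcal{B}$ be a braided category. Let $\D$ be a monoidal category with the same objects, generated by the image of $\mathcal{B}$ and a morphism $s\colon M\to\one$ satisfying (Half-Braid). Then $\Hom_\D(U,Y)$ is spanned by the morphisms $(s^{\ot n}\ot1_Y)f$ with $n\geq0$ and $f\in\Hom_{\mathcal{B}}(U,M^n\ot Y)$.
\end{lem}
\begin{proof}
The generators have this form. Morphisms of this form are closed under composition, by the interchange law. They are closed under tensor product because (Half-Braid) gives $1_Y\ot s^{\ot n}=(s^{\ot n}\ot1_Y)c_{Y,M^n}$.
\end{proof}

\subsection{Extensions of affine vertex algebras}\label{sec:voa}

Write $\V=\V(\g,k)$. The category $\C$ is a modular tensor category with unit $\V$ \cite{Hua}. Its twist is $\theta=e^{2\pi\mathbf{i}L_0}$. We need two facts about it.
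\begin{enumerate}
\item[(V1)] The weights of a simple module lie in $h+\mathbb{Z}_{\geq0}$, where the lowest weight $h$ is positive unless the module is $\V$. The lowest weight space is an irreducible $\g$-module. If it is isomorphic to a simple ideal $\g_j\subset\g$, then $h=h_j^\vee/(k_j+h_j^\vee)<1$ by the Sugawara formula.
\item[(V2)] Morphisms $U\ot U'\to Y$ correspond to intertwining operators. A coefficient $u_{(n)}u'$ of such an operator is the image of a vector of weight $\operatorname{wt}u+\operatorname{wt}u'-n-1$ in $U\ot U'$, and these vectors span $U\ot U'$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 3.2]{HKL}, \cite[Theorem 3.13]{CKL}}]\label{thm:HKL}
Let $R=R_{\bar0}\oplus R_{\bar1}$ be a $\mathbb{Z}_2$-graded algebra in $\C$ with injective unit. Suppose that $\mu c=(-1)^{ij}\mu$ on $R_{\bar\imath}\ot R_{\bar\jmath}$, and that $\theta=(-1)^i$ on $R_{\bar\imath}$. Then the intertwining operator corresponding to $\mu$ makes $R$ a vertex operator superalgebra extending $\V$. Conversely, every extension of $\V$ in $\C$ with integral weights on the even part and half-odd-integral weights on the odd part arises in this way.
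\end{thm}

\subsection{HOMFLYPT skein categories}\label{sec:Hecke}

In this subsection $q=e^{2\pi\mathbf{i}/4N}$ and $\C=\C(\mathfrak{sl}_N,N)$. As in \cite[\S3]{EMS}, we identify $\C$ with the quotient of the category of tilting modules for $U_q(\mathfrak{sl}_N)$ by negligible morphisms. There is a functor $\HH\to\C$ sending $+$ to the vector representation $V$ and the crossing to $q^{1/N}c_{V,V}$.

The \emph{charge} of a word is its number of pluses minus its number of minuses. The functor is braided on words of charge zero. There are no non-zero morphisms between words of different charge, and $\End_\HH(+^n)$ is the Hecke algebra $H_n$ \cite{Tur}. Since $q^2$ has order $2N>N+1$, the idempotents $p_{(N+1)}$ and $p_{1^{N+1}}$ are defined. Let $\HH'$ be the quotient of $\HH$ by the tensor ideal they generate.

The following is presumably known to experts. We include a proof for lack of a reference.

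\begin{lem}\label{lem:Hecke}
The map $H_n\to\End_\C(V^n)$ is surjective. It is injective for $n\leq N$, and for $n>N$ its kernel is generated by $p_{1^{N+1}}$ and $p_{(N+1)}$. Consequently $\HH'\to\C$ is bijective on morphisms between words of equal charge.
\end{lem}
\begin{proof}
For any $q$, the map $H_n\to\End_{U_q(\mathfrak{gl}_N)}(V^n)$ is surjective \cite{DPS}. It is injective for $n\leq N$, and otherwise its kernel is generated by the antisymmetrizer on $N+1$ strands \cite{Har}. It remains to find the negligible endomorphisms of $V^n$.

Let $\Delta(\lambda)$ be the Weyl module for a partition $\lambda$ with at most $N$ rows. Call $\lambda$ \emph{inner} if $\lambda_1-\lambda_N\leq N$, and \emph{critical} if $\lambda_1-\lambda_N=N+1$. These weights lie in the closed fundamental alcove, so $\Delta(\lambda)$ is simple and tilting. Its dimension is non-zero in the first case and zero in the second \cite{AP,Saw}. The module $\Delta(\lambda)\ot V$ is filtered by the $\Delta(\lambda+\epsilon_j)$ with $\lambda+\epsilon_j$ a partition. By the linkage principle \cite{And}, a factor which is linked to no other factor is a direct summand. Distinct weights in the closed alcove are never linked.

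Let $\mathcal{J}$ be the class of direct sums of summands of the modules $\Delta(N+1)\ot V^m$. It consists of negligible modules and is closed under tensoring with $V$. We claim that $\Delta(\lambda)\in\mathcal{J}$ for every critical $\lambda$, and use induction on $|\lambda|$. The determinant is a summand of $V^N$, so we may assume that $\lambda_N=0$. If $\lambda\neq(N+1)$, then $\lambda=\nu+\epsilon_i$ with $\nu$ critical and $1<i<N$. The weights $\nu+\epsilon_j$ with $j>1$ lie in the closed alcove, and $\nu+\epsilon_1$ is linked to $\nu+\epsilon_N$ by the reflection in the affine wall. So $\lambda$ is linked to no other factor of $\Delta(\nu)\ot V$, and the claim follows.

If $\lambda$ is inner, then $\Delta(\lambda)\ot V$ is a direct sum of inner and critical Weyl modules. By induction $V^n=Y\oplus Z$, where $Y$ is a sum of inner Weyl modules and $Z\in\mathcal{J}$. For $n\leq N$ we have $Z=0$. A negligible endomorphism of $V^n$ has zero component $Y\to Y$, so it is a sum of morphisms factoring through $Z$. Since $\Delta(N+1)$ is the image of $p_{(N+1)}$, it therefore lies in the ideal generated by $p_{(N+1)}$. This idempotent is itself negligible, so we have found the kernel.

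For the last statement, cups, caps and crossings identify each morphism space between words of equal charge with some $\End(+^n)$. These identifications respect tensor ideals and the functor to $\C$.
\end{proof}

\section{Conformal Embeddings}\label{sec:con}

In this section we find presentations for the algebras $\V(\h,1)$ and $\Fer(\p)$ over $\C$. For $M\in\C$, let $T(M)=\bigoplus_{n\geq0}M^n$ be the tensor algebra, regarded as a semisimple $\V$-module. For a morphism $r\colon U\to T(M)$, the ideal generated by $r$ is the sum of the images of the morphisms $1_{M^m}\ot r\ot1_{M^n}$.

\subsection{Free commutative algebras}

A quotient of $T(M)$ need not have finite length, so Theorem~\ref{thm:HKL} does not apply to it directly. We get around this by truncating.

\begin{lem}\label{lem:vertex}
Suppose that $\theta_M=\kappa\in\{1,-1\}$. Give $M$ even parity if $\kappa=1$ and odd parity if $\kappa=-1$. Let $S$ be the quotient of $T(M)$ by the ideal generated by $c_{M,M}-\kappa$ and a further morphism $r$ with even image. Then the product makes $S$ a vertex superalgebra, generated by the images of $\V$ and $M$.
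\end{lem}
\begin{proof}
Let $\Sym=\bigoplus_n\Sym^n$ be the quotient of $T(M)$ by $c_{M,M}-\kappa$ alone. Precomposing the projection $M^n\to\Sym^n$ with a positive braid of $l$ crossings multiplies it by $\kappa^l$. The braiding of $M^m$ with $M^n$ has $mn$ crossings, so $\mu c=\kappa^{mn}\mu$ on $\Sym^m\ot\Sym^n$. The twist on $M^n$ is $\kappa^n$ times a braid with $n(n-1)$ crossings, so $\theta=\kappa^n$ on $\Sym^n$.

Hence each truncation $\Sym/\bigoplus_{m>n}\Sym^m$ is an algebra in $\C$ satisfying the hypotheses of Theorem~\ref{thm:HKL}. Each axiom of a vertex superalgebra involves at most three vectors, and so can be checked in a large enough truncation. Thus $\Sym$ is a vertex superalgebra. By (V2) it is generated by $\V$ and $M$, and the ideal generated by $r$ is closed under all products. This ideal is a $\V$-submodule, so it is also closed under $L_{-1}$. It is therefore a vertex ideal, and the lemma follows.
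\end{proof}

By (V2), an algebra morphism from $S$ to an extension of $\V$ is a homomorphism of vertex superalgebras.

\subsection{Arbitrary conformal embeddings}

We use the notation of Definition~\ref{def:Q}. The weight zero space of $A$ is one-dimensional, and its weight one space is $\g\oplus\m$. So $\one\oplus M$ is the sum of all the simple submodules of $A$ with lowest weight $0$ or $1$. It follows that on $M\ot M$ we have
\begin{equation}\label{eq:bracket}
\mu e=\beta+\gamma.
\end{equation}

\begin{prop}\label{prop:Q}
The product map $T(M)\to A$ is surjective. Its kernel is generated by $c_{M,M}-1$ and by $e-\beta-\gamma\colon M^2\to M^2\oplus\one\oplus M$.
\end{prop}
\begin{proof}
Let $S$ be the quotient by these relations. It is a vertex algebra by Lemma~\ref{lem:vertex}, and \eqref{eq:bracket} gives a homomorphism $\phi\colon S\to A$. Let $D\subset S$ be the image of $\one\oplus M$. Then $\phi$ is injective on $D$, and we identify $\h$ with the weight one space of $D$.

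We claim that $x_{(n)}y\in D$ for all $x,y\in\h$ and $n\geq0$. If $x\in\g$, this holds because $D$ is a $\V$-submodule, and if $y\in\g$ it then follows by skew-symmetry. If $x,y\in\m$, then $x_{(n)}y$ is the image of a vector in $M^2$ of integral weight at most $1$. By (V1) this vector is fixed by $e$. So in $S$ it equals its image under $\beta+\gamma$, which proves the claim.

These products can therefore be computed in $A$. By the commutator formula, the modes of $\h$ give an action of the affine Lie algebra $\hat\h$ on $S$ at level $1$. Since $\h$ generates $S$, we see that $S$ is a highest weight $\hat\h$-module generated by the vacuum $\Omega$. In particular its weight spaces are finite-dimensional.

Next we show that $S$ is integrable. Consider the closed cone
\[Z_l=\{x\in\h:(x_{(-1)})^l\,\Omega=0\}.\]
It is stable under the adjoint group of $\h$, because the operators $\exp(y_{(0)})$ for $y\in\h$ are automorphisms of $S$. Since $\V\subset S$ is integrable for $\hat\g$, for large $l$ the cone contains a root vector of $\g$, and so it is non-zero. By the Borel fixed point theorem, it contains a line stable under a Borel subgroup. As $\h$ is simple, this is the highest root line. Hence every Chevalley generator of $\hat\h$ acts nilpotently on $\Omega$.

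It follows that $S$ is an integrable highest weight module, and so it is irreducible \cite[Lemma 3.4 and Corollary 10.4]{Kac}. Thus $\phi$ is a non-zero map between irreducible $\hat\h$-modules, and is an isomorphism.
\end{proof}

\subsection{Free fermions}\label{sec:fer}

Let $(\g,\p)$ be a fermionic pair, and write $\Fer(\p)=A\oplus B$ for the decomposition into even and odd parts. The weight $\frac12$ space is $\p$, so $W$ has multiplicity one in $B$ and $\theta_W=-1$. Let $\mu_n\colon W^n\to\Fer(\p)$ be the iterated product.

For $x,y\in\p$ we have $x_{(0)}y=(x,y)\Omega$. So the component of $\mu_2$ in $\one$ is non-zero, and is a multiple of $b$. Supercommutativity then gives
\begin{equation}\label{eq:bc}
b\,c_{W,W}=-b.
\end{equation}
Since $W$ is simple we have $bd\neq0$. We rescale $b$ and $d$ so that $\mu_2d$ is the unit of $A$.

\begin{prop}\label{prop:F}
The product map $T(W)\to\Fer(\p)$ is surjective. Its kernel is generated by $c_{W,W}+1$ and by $d-1\colon\one\to W^2\oplus\one$.
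\end{prop}
\begin{proof}
Let $S$ be the quotient by these relations. It is a vertex superalgebra with a homomorphism $\phi\colon S\to\Fer(\p)$, and $\phi$ is injective on $\V$ and on $W$. The unit has multiplicity one in $W^2$, and the relation $d-1$ identifies this summand with $\V\subset S$. So the image of $W^2$ in $S$ is $\V\oplus E$, where $E$ is a sum of simple modules with positive lowest weight.

Let $x,y\in\p$ and $n\geq0$. The product $x_{(n)}y$ lies in $\V\oplus E$ and has weight $-n$. So it lies in $\V$, and can be computed in $\Fer(\p)$. Hence the modes of $\p$ satisfy the Clifford relations on $S$. The vertex subalgebra $S'$ generated by $\p$ is then spanned by the ordered monomials in creation modes applied to $\Omega$. Since $\phi$ sends these monomials to a basis, it restricts to an isomorphism $S'\to\Fer(\p)$.

It remains to show that $S'=S$. For this it is enough to show that $S'$ contains the currents $\g\subset\V$, since it then contains $\V$ and $W$. (Free fermions always split off as a tensor factor \cite{GS}, and we are ruling out the other factor.)

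The weight one space of $\Fer(\p)$ is spanned by the vectors $x_{(-1)}y$. Therefore the weight one space $S'_1$ lies in $\V\oplus E$. It is stable under the zero modes of $\g$, since these are derivations preserving $\p$. Inverting $\phi$ on $S_1'$ gives a $\g$-equivariant map
\[j\colon\g\to S'_1\subset\V_1\oplus E_1\qquad\text{with}\qquad\phi(j(a))=a.\]
The space $E_1$ is a sum of lowest weight spaces of simple modules with lowest weight exactly $1$. By (V1), none of these is isomorphic to a simple ideal of $\g$. So $j(\g)\subset\V_1$. As $\phi$ is the identity on $\V$, we get $j(a)=a$, and thus $\g\subset S'$.
\end{proof}

\section{Presentations for the categories $\C_A$}\label{sec:pres}

We now prove Theorems~\ref{thm:Q} and~\ref{thm:F}. In each case we define a functor to $\K_A$, and use the presentation of the algebra to construct a right inverse on morphisms. The jellyfish algorithm shows that this right inverse is surjective.

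We will use the following consequence of semisimplicity. If $T(M)\to R$ is surjective and $U\in\C$, then every morphism $U\to R$ lifts to $T(M)$. If moreover the kernel is generated by morphisms $r$, then every morphism from $U$ to the kernel is a finite sum of composites $(1\ot r\ot1)f$ with $f$ in $\C$.

\subsection{The quadratic presentation}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
View the inclusion $M\to A$ as a morphism $M\to\one$ in $\K_A$. It satisfies (Half-Braid) by Subsection~\ref{sec:free}, and (Bracket) by \eqref{eq:bracket}. We obtain a monoidal functor $\Psi\colon\mathcal{Q}\to\K_A$, which sends $s^{\ot n}$ to the iterated product $M^n\to A$.

For $U\in\C$, consider the linear map
\[\Hom_\C(U,T(M))\to\Hom_{\mathcal{Q}}(U,\one),\qquad(f_n)_n\mapsto\sum_ns^{\ot n}f_n.\]
Composing (Half-Braid) for the object $M$ with $s$ gives $(s\ot s)c_{M,M}=s\ot s$. Together with (Bracket), this shows that the map kills the ideal in Proposition~\ref{prop:Q}. So it descends to a map
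\[\rho_U\colon\Hom_\C(U,A)\to\Hom_{\mathcal{Q}}(U,\one).\]
By construction $\Psi\rho_U$ is the identity, and by Lemma~\ref{lem:jelly} the map $\rho_U$ is surjective. Hence $\Psi$ is bijective on $\Hom(U,\one)$. All objects have duals, so $\Psi$ is bijective on every morphism space. Thus $\mathcal{Q}\cong\K_A$, and we finish by taking Cauchy completions.
\end{proof}

\subsection{The fermion relations}

We first rotate the generator so that all of its legs point down. Write $d_i\colon W^{n-2}\to W^n$ for the morphism which inserts $d$ in positions $i$ and $i+1$.

\begin{lem}\label{lem:rotate}
In the setting of Definition~\ref{def:fermion}, suppose that $bc_{W,W}=-b$, and put $s=b(\pi\ot1)$. Then $\pi$ satisfies the fermion relations if and only if $s$ satisfies (Half-Braid) and
\begin{equation}\label{eq:s}
sc_1=-s,\qquad sd=1,\qquad(s\ot s)c_2=-s\ot s.
\end{equation}
In this case $\pi^2=\pi$, and for all $n\geq1$ and $1\leq i<2n$ we have
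\begin{equation}\label{eq:sn}
s^{\ot n}c_i=-s^{\ot n},\qquad s^{\ot n}d_i=s^{\ot(n-1)}.
\end{equation}
\end{lem}
\begin{proof}
We have $\pi=(s\ot1)(1\ot d)$, so (Half-Braid) holds for $\pi$ if and only if it holds for $s$. Assume that it does. Then
\[sc_1=b\,c_1(1\ot\pi)=-b(1\ot\pi),\]
so (Dual) is equivalent to $sc_1=-s$. The relation (Trace) says that $sd=1$.

The map $f\mapsto b(1\ot b\ot1)(f\ot1\ot1)$ is a bijection from $\End(W^2)$ to $\Hom(W^4,\one)$. It turns $(\mathbb{Z}_2)$ into
\begin{equation}\label{eq:nest}
s(1\ot s\ot1)=s\ot s.
\end{equation}
By (Half-Braid) the left side equals $(s\ot s)c_2c_1$. So when $sc_1=-s$, equation \eqref{eq:nest} is equivalent to $(s\ot s)c_2=-s\ot s$.

The first formula in \eqref{eq:sn} is immediate from \eqref{eq:s}, as is the second for odd $i$. For even $i$ we use \eqref{eq:nest} to get $(s\ot s)d_2=s(1\ot sd\ot1)=s$. Finally $b(\pi^2\ot1)=s(\pi\ot1)=(s\ot s)d_2=s$, so $\pi^2=\pi$.
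\end{proof}

Now fix a fermionic pair. The following is stated in enough generality to be used again in Section~\ref{sec:sen}.

\begin{lem}\label{lem:rho}
Let $\mathcal{B}\subset\C$ be a full monoidal subcategory containing $W$, and let $\mathcal{B}\to\D$ be a monoidal functor. Suppose that $\pi\in\End_\D(W)$ satisfies the fermion relations, and put $s=b(\pi\ot1)$. Then for each $U\in\mathcal{B}$ there is a linear map $\rho_U\colon\Hom_\C(U,A)\to\Hom_\D(U,\one)$ such that
\[\rho_U(\mu_{2n}f)=s^{\ot n}f\qquad\text{for all }f\in\Hom_\C(U,W^{2n}).\]
\end{lem}
\begin{proof}
By the even part of Proposition~\ref{prop:F}, the space $\Hom_\C(U,A)$ is the quotient of $\bigoplus_n\Hom_\C(U,W^{2n})$ by the span of the elements $c_if+f$ and $d_if-f$. The map $f\mapsto s^{\ot n}f$ kills these by \eqref{eq:bc} and \eqref{eq:sn}.
\end{proof}

\begin{lem}\label{lem:piA}
Let $\pi_A\in\End_{\K_A}(W)$ be defined by $b(\pi_A\ot1)=\mu_2$. Then $\pi_A$ satisfies the fermion relations. It is the projection of the free module $A\ot W$ onto its unique summand isomorphic to $B$.
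\end{lem}
\begin{proof}
In $\K_A$ we have $\mu_2^{\ot n}=\mu_{2n}$. So the relations \eqref{eq:s} hold for $\mu_2$, by supercommutativity of $\Fer(\p)$ and our normalization of $d$. By Lemma~\ref{lem:rotate}, $\pi_A$ satisfies the fermion relations and is a non-zero idempotent. By associativity in $\Fer(\p)$, it is the composite of $A$-module maps
\[A\ot W\xrightarrow{\ \mu\ }B\xrightarrow{\ 1\ot d\ }B\ot W\ot W\xrightarrow{\ \mu\ot1\ }A\ot W.\]
The $A$-module $B$ is simple, and its multiplicity in $A\ot W$ is $\dim\Hom_\C(W,B)=1$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Lemma~\ref{lem:piA} gives a monoidal functor $\Psi\colon\mathcal{F}\to\K_A$ with $\Psi(s^{\ot n})=\mu_{2n}$. Lemma~\ref{lem:rho} gives maps $\rho_U\colon\Hom_\C(U,A)\to\Hom_{\mathcal{F}}(U,\one)$, and $\Psi\rho_U$ is the identity. The category $\mathcal{F}$ is generated by $\C$ and $s\colon W^2\to\one$, so $\rho_U$ is surjective by Lemma~\ref{lem:jelly}. As in the proof of Theorem~\ref{thm:Q}, we conclude that $\mathcal{F}\cong\K_A$.
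\end{proof}

Completeness of the relations gives a way to construct functors out of $\C_A$ with no unitarity or semisimplicity assumption on the target.

\begin{cor}
Let $\D$ be a non-zero Cauchy complete monoidal category, and let $\C\to\D$ be a monoidal functor. Any solution in $\D$ of the relations defining $\mathcal{F}$ or $\mathcal{Q}$ extends this functor to a faithful monoidal functor $\C_A\to\D$.
\end{cor}
\begin{proof}
The extension exists by Theorem~\ref{thm:F} or~\ref{thm:Q}. If it killed a non-zero morphism, it would kill a simple object $Y$. It would then kill the summand $\one$ of $Y\ot Y^*$, and $\D$ would be zero.
\end{proof}

\section{Completeness of the relations for $\SE_N$}\label{sec:sen}

Throughout this section $q=e^{2\pi\mathbf{i}/4N}$ and $\g=\p=\mathfrak{sl}_N$. To apply Lemma~\ref{lem:rho}, we need the morphisms of $\HH$ to satisfy all the relations which hold in $\C$. By Lemma~\ref{lem:Hecke}, this means that both $p_{1^{N+1}}$ and $p_{(N+1)}$ must vanish. The first vanishes in $\SE_N$ because of the determinant, and we will show that the Clifford generators in $\E_q$ then force the second to vanish.

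We also write $W$ for the complement of $\one$ in $+-$, as an object of $\Ab(\HH)$. Its image in $\C$ is the module $W$ of Subsection~\ref{sec:fer}. The nested caps and cups restrict to a duality $(b,d)$ on $W$. Equation \eqref{eq:bc} holds already in $\Ab(\HH)$, because $\Hom_\HH(+-+-,\one)\cong H_2$ injects into $\C$ by Lemma~\ref{lem:Hecke}. By (Tadpole) and (Dual), $P$ is an endomorphism of $W$ in $\Ab(\E_q)$. So \eqref{eq:sn} holds for $s=b(P\ot1)$.

\subsection{Clifford generators}

The following lemma is the Hecke--Clifford structure found in \cite[\S5]{EMS}. We derive it directly in order to fix conventions. Write $t_j$ for the crossing of strands $j$ and $j+1$.

\begin{lem}\label{lem:cliff}
For each $n$ there are elements $w_1,\dots,w_n\in\End_{\E_q}(+^{n+1})$ such that $w_jw_l+w_lw_j=2\delta_{jl}$, and such that for $j<n$ we have
\[t_jw_{j+1}=w_jt_j,\qquad t_jw_l=w_lt_j\quad(l\neq j,j+1).\]
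\end{lem}
\begin{proof}
Put $Y=+^{n+1}$. Let $v\colon+\to W\ot+$ be the morphism $1_+\ot\mathrm{cup}\colon+\to+-+$, followed by the projection of the first two strands onto $W$. For $1\leq j\leq n+1$ define
\[v_j=(c_{+^{j-1},W}\ot1)(1_{+^{j-1}}\ot v\ot1)\colon Y\to W\ot Y.\]
For morphisms $f\colon Y\to W^a\ot Y$ and $f'\colon Y\to W^{a'}\ot Y$ in $\Ab(\HH)$, put $f*f'=(1_{W^{a'}}\ot f)f'$. This product is associative. When $a=2m$, put $[f]=(s^{\ot m}\ot1_Y)f\in\End_{\E_q}(Y)$. If $a$ and $a'$ are both even then $[f*f']=[f][f']$.

Naturality of the braiding in $\HH$ gives
\begin{gather*}
t_j*v_{j+1}=v_j*t_j,\qquad t_j*v_l=v_l*t_j\quad(l\neq j,j+1),\\
v_j*v_l=(c_{W,W}\ot1_Y)(v_l*v_j)\quad(j<l).
\end{gather*}
By the last formula and \eqref{eq:sn}, interchanging two adjacent distinct letters in an even word $[v_{j_1}*\dots*v_{j_{2m}}]$ changes its sign.

The morphism $(s\ot1_+)(1_W\ot v)v$ is the right partial trace of $P$ followed by a zig-zag, so it equals $\delta^{-1}1_+$. Using (Half-Braid) to move $s$ under the first $j-1$ strands, we get $[v_j*v_j]=\delta^{-1}$ for all $j$.

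Now set $w_j=\mathbf{i}\delta\,[v_j*v_{n+1}]$. Then
\[w_jw_l=\delta^2[v_j*v_l][v_{n+1}*v_{n+1}]=\delta\,[v_j*v_l],\]
which gives the Clifford relations. The relations with $t_j$ follow from those for the $v_l$, since $t_j$ commutes with $v_{n+1}$ when $j<n$.
\end{proof}

\subsection{The symmetrizer}

The elements $R_j$ in the next proof are, up to conventions, the generators of Wang's spin Hecke algebra \cite{Wang}.

\begin{prop}\label{prop:conj}
Let $n<2N$. There is an invertible element $u\in\End_{\E_q}(+^{n+1})$ such that
\[p_{(n)}=u^{-1}p_{1^n}\,u\,p_{(n)},\]
where the idempotents act on the first $n$ strands.
\end{prop}
\begin{proof}
For $j<n$ put $y_j=w_{j+1}-w_j$, so that $y_j^2=2$. Lemma~\ref{lem:cliff} and the Hecke relation give $t_jw_j=w_{j+1}t_j-zy_j$. Define $R_j=y_jt_j+zw_j$. Then
\begin{align*}
R_jw_{j+1}+w_{j+1}R_j&=(y_jw_j+w_{j+1}y_j)t_j=0,\\
R_jw_j+w_jR_j&=(y_jw_{j+1}+w_jy_j)t_j-zy_j^2+2z=0.
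\end{align*}
Clearly $R_j$ anticommutes with the remaining $w_l$ as well. Put
\[\ell_j^+=qw_{j+1}-q^{-1}w_j,\qquad\ell_j^-=qw_j-q^{-1}w_{j+1}.\]
Then
\begin{equation}\label{eq:R}
R_j-\ell_j^+=y_j(t_j-q),\qquad R_j-\ell_j^-=y_j(t_j+q^{-1}).
\end{equation}

Regard the $\ell_j^\pm$ as vectors in the quadratic space $\mathbb{C}^n$ with orthonormal basis $w_1,\dots,w_n$. Each of the families $(\ell_j^+)_j$ and $(\ell_j^-)_j$ is linearly independent. They have the same Gram matrix, with $q^2+q^{-2}$ on the diagonal, $-1$ next to the diagonal, and zero elsewhere. By Witt's extension theorem there is an orthogonal transformation $O$ of $\mathbb{C}^n$ with $O\ell_j^+=\ell_j^-$ for all $j$.

Write $O$ as a product of reflections in non-isotropic vectors $x_1,\dots,x_m$, and put $u=x_1\cdots x_m$. Then $u$ is invertible, and $ux=(-1)^m(Ox)u$ for every vector $x$. We also have $uR_j=(-1)^mR_ju$. Hence
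\[(R_j-\ell_j^-)u=(-1)^mu(R_j-\ell_j^+).\]
Multiply on the right by $p_{(n)}$. The right side vanishes by \eqref{eq:R}, because $t_jp_{(n)}=qp_{(n)}$. Since $y_j$ is invertible, we find that $t_jup_{(n)}=-q^{-1}up_{(n)}$ for all $j<n$. Therefore $p_{1^n}up_{(n)}=up_{(n)}$.
\end{proof}

\begin{cor}\label{cor:sym}
The tensor ideal of $\E_q$ generated by $p_{1^{N+1}}$ contains $p_{(N+1)}$. In particular $p_{(N+1)}=0$ in $\SE_N$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:conj} the ideal contains $p_{(N+1)}\ot1_+$. Closing off the last strand gives $\delta\,p_{(N+1)}$, and $\delta\neq0$. For the second statement, recall from \cite[\S2.5]{EMS} that the determinant relations imply $p_{1^{N+1}}=0$.
\end{proof}

\subsection{Faithfulness}

The pivotal functor $\Phi$ of \cite[\S4.1]{EMS} acts on $\HH$ and on the determinant vertices through $\C$. It sends $P$ to the projection onto the vector representation of $\V(\mathfrak{so}_{N^2-1},1)$, which is the $A$-module $B$. Thus $\Phi(P)=\pi_A$ by Lemma~\ref{lem:piA}. Let $\E'$ be the quotient of $\E_q$ by the tensor ideal generated by $p_{1^{N+1}}$. We have functors $\E'\to\SE_N\to\K_A$, and we denote their composite by $\Phi'$.

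\begin{prop}\label{prop:Eprime}
The functor $\Phi'$ is bijective on morphisms between words of equal charge.
\end{prop}
\begin{proof}
By duality it is enough to treat $\Hom(U,\one)$ for a word $U$ of charge zero. By Corollary~\ref{cor:sym}, the functor $\HH\to\E'$ factors through $\HH'$. Let $\mathcal{B}$ be the full monoidal subcategory of $\Ab(\HH')$ generated by $W$ and the words of charge zero. By Lemma~\ref{lem:Hecke}, it is braided equivalent to a full monoidal subcategory of $\C$. Applying Lemma~\ref{lem:rho} to $\mathcal{B}\to\Ab(\E')$ and $\pi=P$, we get a map
\[\rho_U\colon\Hom_\C(U,A)\to\Hom_{\E'}(U,\one).\]
Since $\Phi'(P)=\pi_A$, the composite $\Phi'\rho_U$ is the identity.

The category $\E'$ is generated by $\HH'$ and $s\colon+-+-\to\one$. By Lemma~\ref{lem:jelly}, the space $\Hom_{\E'}(U,\one)$ is spanned by the morphisms $s^{\ot n}f$ with $f$ in $\HH'$. As $s$ factors through $W^2$, we may take $f\colon U\to W^{2n}$. So $\rho_U$ is surjective, and $\Phi'$ is its inverse.
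\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We begin with (b). There are no non-zero morphisms in $\E_q$ between words of different charge. So by Proposition~\ref{prop:Eprime}, the kernel of $\E_q\to\K_A$ is the tensor ideal generated by $p_{1^{N+1}}$. This functor preserves traces and is surjective on morphisms between words of equal charge. The trace pairing in the spherical fusion category $\C_A$ is non-degenerate, so the kernel is also the negligible ideal.

For (a), let $U$ and $Y$ be words. Suppose first that they have equal charge. Then any diagram in $\Hom_{\SE_N}(U,Y)$ contains as many vertices $\omega$ as $\omega^\dagger$. These can be brought together by ($q$-Braid) and cancelled by (Pair), as in \cite[\S4.2]{EMS}. So the first map in
\[\Hom_{\E'}(U,Y)\to\Hom_{\SE_N}(U,Y)\xrightarrow{\ \Phi\ }\Hom_{\K_A}(U,Y)\]
is surjective. The composite is bijective by Proposition~\ref{prop:Eprime}, and hence so is $\Phi$.

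Next suppose that the charges differ by a multiple of $N$. We have $\omega\omega^\dagger=\operatorname{tr}(p_{1^N})=1$, so every word $U$ is a retract of $U\ot+^{mN}$ for all $m\geq0$. Enlarging $U$ or $Y$ in this way reduces us to the case of equal charge.

Finally suppose that the charges are not congruent modulo $N$. Then $\Hom_{\SE_N}(U,Y)=0$, since the generators preserve charge modulo $N$. The algebra $A$ is a summand of $T(W)$, so it lies in the trivial component of the $\mathbb{Z}/N$-grading of $\C$. Thus $\Hom_{\K_A}(U,Y)=0$ as well.

We have shown that $\Phi$ is fully faithful. As the trace pairing on $\C_A$ is non-degenerate, $\SE_N$ has no non-zero negligible morphisms. Every simple object of $\C$ is a summand of a tensor power of $V$, so every simple object of $\C_A$ is a summand of some $\Phi(+^n)$. Therefore $\Phi$ induces a monoidal equivalence $\Ab(\SE_N)\simeq\C_A$.
\end{proof}

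\end{document}
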